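\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem \ref{thm:main}}
\newtheorem*{ThmB}{Theorem \ref{thm:FPn}}
\newtheorem*{ThmC}{Theorem \ref{thm:bounded}}
\newtheorem*{ThmD}{Theorem \ref{thm:example}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fin}{\mathfrak{F}}
\newcommand{\HF}{\mathcal{H}_{\F}}
\newcommand{\OF}{\mathcal{O}_{\F}}
\newcommand{\OFin}{\mathcal{O}_{\Fin}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Fcd}{\mathcal{F}cd}
\DeclareMathOperator{\Fincd}{\mathfrak{F}cd}
\DeclareMathOperator{\HFcd}{\mathcal{H}_{\mathcal{F}}cd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
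\DeclareMathOperator{\coker}{coker}

\title[Cohomological Mackey and $\F$-cohomological dimensions]{A short proof that the cohomological Mackey and $\F$-cohomological dimensions agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
St.~John-Green proved that the $\F$-cohomological dimension of any group is its Bredon cohomological dimension for cohomological Mackey functor coefficients. We deduce this, for every commutative ring and every family $\F$ of finite subgroups, from the contracting homotopy of the standard resolution. The same method identifies the two kinds of $\FP_n$ condition, with no Noetherian hypothesis.

We also examine his companion statement, that the $\Fin$-cohomological dimension, when finite, is the Gorenstein cohomological dimension. We give a counterexample, and a short proof for groups whose finite $p$-subgroups have bounded length.
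\end{abstract}

\maketitle

\section{Introduction}

We begin with the background, stating each result next to the earlier work it concerns. Fix a discrete group $G$, a non-zero commutative ring $R$, and a non-empty family $\F$ of finite subgroups of $G$ closed under conjugation and passage to subgroups. The family of all finite subgroups is written $\Fin$.

\subsection{$\F$-cohomology and cohomological Mackey functors}

Nucinkis \cite{N1} introduced the $\F$-cohomological dimension $\Fcd G$, an algebraic counterpart of the least dimension of a contractible proper $G$-CW-complex. Following work of Mart\'{\i}nez-P\'erez and Nucinkis on Mackey functors \cite{MN}, Degrijse \cite{De} studied the dimension obtained from Bredon cohomology by allowing only cohomological Mackey functors as coefficients. He showed that it equals $\Fincd G$ when it is finite. St.~John-Green removed the finiteness assumption, and identified both numbers with the projective dimension $\HFcd G$ of the fixed point functor $R^-$ (see \cite[\S\S 4.3, 4.5]{S} and \cite[Theorem 6.2]{S1}). This is the first main theorem of the thesis \cite{S}, and the one we reprove.

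\begin{ThmA}
For every group $G$, $\HFcd G=\Fcd G$. This number is the supremum of those $n$ for which $H^n_{\OF}(G,M)\neq0$ for some cohomological Mackey functor $M$.
\end{ThmA}

The proof in \cite{S,S1}, the only earlier one we know, has three parts. The comparison with Bredon cohomology computes induction from the orbit category to the Hecke category, using double cosets, dual modules and a splitting theorem of Nucinkis. The inequality $\Fcd G\le\HFcd G$ comes from a series of lemmas showing that a permutation resolution of $R$ with exact fixed points is $\F$-split. The reverse inequality comes from taking fixed points of a resolution constructed by Gandini \cite[Lemma 3.4]{Ga}.

We keep the idea of taking fixed points and need none of the rest. A single complex serves all three theories, and both dimensions are decided by whether one map in it splits. The complex is the classical standard resolution of a $G$-set, see \cite{Ad} and \cite[p.~342]{N2}. The whole proof consists of Lemma \ref{lem:standard} and the two paragraphs after it.

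The next result is proved in \cite[\S 4.4]{S} for Noetherian $R$, and it is asked there whether that assumption is needed.

\begin{ThmB}
Over any commutative ring, and for $0\le n\le\infty$, the conditions $\HF\FP_n$ and $\F\FP_n$ are equivalent.
\end{ThmB}

\subsection{Gorenstein cohomological dimension}

The second dimension theorem of the thesis asserts that $\Fincd G$ equals the Gorenstein cohomological dimension $\Gcd G$ whenever $\Fincd G<\infty$ (see \cite[\S 5.2]{S} and \cite[Theorem 3.11]{S2}). We do not prove this at full strength, because it is false. The following version is true.

\begin{ThmC}
Suppose there is an integer $l$ such that, for each prime $p$ not invertible in $R$, the finite $p$-subgroups of $G$ have order at most $p^l$. If $\Fincd G<\infty$ then $\Fincd G=\Gcd G$.
\end{ThmC}

\begin{ThmD}
If some prime is not invertible in $R$, then there is a countable group $G$ with $\Gcd G\le2$ and $\Fincd G=3$.
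\end{ThmD}

So the unrestricted statement holds over $R$ exactly when $R$ contains $\mathbb{Q}$. Theorem \ref{thm:bounded} covers every group with a bound on the lengths of chains of finite subgroups. For virtually torsion-free groups it should be compared with the equality of $\Fincd G$ and the virtual cohomological dimension \cite{MN}. Remark \ref{rem:gap} locates the error in the original argument. The other results of \cite{S}, including those on duality groups and Houghton's groups, are not treated here.

\section{Preliminaries}

This section contains only definitions and general homological algebra. Let $\Delta$ be the $G$-set $\coprod_{H\in\F}G/H$.

\subsection{$\F$-cohomology}

A complex of $RG$-modules is \emph{$\F$-split} if it is contractible over $RH$ for each $H\in\F$. The \emph{$\F$-projective} modules are the summands of modules $N\otimes_R R\Delta$, or equivalently the modules with the lifting property for $\F$-split surjections. Since $\Hom_{RG}(R[G/H],M)=M^H$, they include all permutation modules with stabilisers in $\F$.

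By an \emph{$\F$-resolution} we mean an $\F$-split resolution by $\F$-projectives. If $P_*$ is an $\F$-resolution of $R$ then $\F H^*(G,M)=H^*\Hom_{RG}(P_*,M)$. The least length of such a $P_*$ is $\Fcd G$, and $G$ is $\F\FP_n$ if $P_*$ can be chosen finitely generated in degrees at most $n$.

\subsection{Cohomological Mackey functors}

The Hecke category $\HF$ has objects $G/H$ for $H\in\F$, and morphism groups $\Hom_{\ZZ G}(\ZZ[G/H],\ZZ[G/K])$. An \emph{$\HF$-module} is a contravariant additive functor from $\HF$ to $R$-modules. These are the cohomological Mackey functors, in the description of Yoshida \cite{Y} which is also used in \cite{S}. Keeping only the morphisms induced by $G$-maps $G/H\to G/K$ turns an $\HF$-module $M$ into a module over the orbit category $\OF$. Its Bredon cohomology is $H^*_{\OF}(G,M)=\Ext^*_{\OF}(\underline R,M)$, where $\underline R$ is the constant functor.

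An $RG$-module $M$ has a \emph{fixed point functor}
\[
M^-:G/H\longmapsto\Hom_{\ZZ G}(\ZZ[G/H],M)=M^H .
\]
Evaluation at $G/1$ recovers $M$, and every morphism $M^-\to N^-$ is the restriction of its value at $G/1$. The free $\HF$-module based at $G/K$ is $R[G/K]^-$, because $R\otimes\ZZ[G/K]^H$ and $R[G/K]^H$ both have the sums over $H$-orbits as a basis. So the free $\HF$-modules are the functors $R[Y]^-$, for $Y$ a $G$-set with stabilisers in $\F$.

The projective dimension of $R^-$ is $\HFcd G$, and $G$ is $\HF\FP_n$ if $R^-$ has a projective resolution finitely generated in degrees at most $n$.

\subsection{Resolutions}

The following facts hold both for $\F$-resolutions and for projective resolutions of $\HF$-modules. They are the comparison theorem and a consequence of Schanuel's lemma; see \cite[Chapters IX, XII]{ML} for the relative setting.
\begin{enumerate}
\item[(R1)] Two resolutions of the same object are chain homotopy equivalent, by maps lifting the identity.
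\item[(R2)] Let $P_*\to P_{-1}$ be any resolution. Then $P_{-1}$ has a resolution of length at most $n$ if and only if the surjection $P_n\to\partial P_n$ splits.
\end{enumerate}

\section{Cohomological dimension for cohomological Mackey functors}

Let $C_i=R[\Delta^{i+1}]$ for $i\ge-1$, so that $C_{-1}=R$, with boundary
\[
\partial(x_0,\dots,x_i)=\sum_{j=0}^i(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_i).
\]
Write $Z_n=\partial C_n\subseteq C_{n-1}$.

\begin{Lemma}\label{lem:standard}\leavevmode
\begin{enumerate}
\item $C_*$ is an $\F$-resolution of $R$.
\item $C_*^-$ is a free $\HF$-resolution of $R^-$, and $\partial(C_n^-)=Z_n^-$.
\item $H^*_{\OF}(G,M)\cong\Ext^*_{\HF}(R^-,M)$ for every $\HF$-module $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i\ge0$ the $G$-set $\Delta^{i+1}$ has stabilisers in $\F$. Each $H\in\F$ fixes some $x\in\Delta$, and
\[
s(x_0,\dots,x_i)=(x,x_0,\dots,x_i)
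\]
defines an $RH$-linear map with $\partial s+s\partial=1$. This gives (1). As $s$ preserves $C_*^H$, it also gives (2).

The map $s$ preserves $R[(\Delta^H)^{*+1}]$ too, so $G/H\mapsto R[(\Delta^H)^{*+1}]$ is a free $\OF$-resolution of $\underline R$. By Yoneda's lemma, both sides of (3) are the cohomology of the complex $\prod_\sigma M(G/G_\sigma)$. Here $\sigma$ runs over orbit representatives in $\Delta^{*+1}$, and in both cases the coboundary is the alternating sum of the maps induced by the face maps.
\end{proof}

\begin{Theorem}\label{thm:main}
For every group $G$, $\HFcd G=\Fcd G$. This number is the supremum of those $n$ for which $H^n_{\OF}(G,M)\neq0$ for some cohomological Mackey functor $M$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:standard} and (R2), $\Fcd G\le n$ if and only if $C_n\to Z_n$ splits, and $\HFcd G\le n$ if and only if $C_n^-\to Z_n^-$ splits. A section of the first map gives a section of the second on taking fixed points. A section of the second gives a section of the first on evaluating at $G/1$.

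The second assertion is Lemma \ref{lem:standard}(3), since $\Ext$ detects projective dimension.
\end{proof}

\section{$\FP_n$ conditions for cohomological Mackey functors}

Here we combine Lemma \ref{lem:standard} with the familiar argument that chain domination preserves finiteness properties.

\begin{Theorem}\label{thm:FPn}
Over any commutative ring, and for $0\le n\le\infty$, the conditions $\HF\FP_n$ and $\F\FP_n$ are equivalent.
\end{Theorem}

\begin{proof}
By (R1), any projective resolution of $R^-$ is homotopy equivalent to $C_*^-$. Its value at $G/1$ is then homotopy equivalent to $C_*$, and consists of summands of permutation modules with stabilisers in $\F$, so it is an $\F$-resolution of $R$. Evaluation preserves finite generation. Thus $\HF\FP_n$ implies $\F\FP_n$.

Conversely, let $P_*$ be an $\F$-resolution of $R$, finitely generated in degrees at most $n$. Let $0\le i\le n$ be an integer, and suppose $Q_*^-$ is a free resolution of $R^-$ with $Q_0,\dots,Q_{i-1}$ finitely generated. By induction it is enough to show that $\partial(Q_i^-)$ is finitely generated.

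We have just seen that $Q_*$ is an $\F$-resolution. So there are a chain map $f:Q_*\to Q_*$ factoring through $P_*$ and a homotopy $h$ with $1=f+\partial h+h\partial$, where $h=0$ on $Q_{-1}=R$. As $P_i$ is finitely generated, $f(Q_i)$ lies in the span $D$ of finitely many orbits of basis elements of $Q_i$. For $H\in\F$ and $q\in Q_i^H$,
\[
\partial q=\partial fq+\partial h\partial q\ \in\ \partial(D^H)+\partial h(Q_{i-1}^H).
\]
Hence $\partial(Q_i^-)$ is a quotient of $D^-\oplus Q_{i-1}^-$, or of $D^-$ alone if $i=0$.
\end{proof}

\section{Gorenstein cohomology and $\Fin$-cohomology}

From now on $\F=\Fin$. We first prove the equality $\Fincd G=\Gcd G$ under a bound on torsion, and then show that it fails without one.

\subsection{Preliminary observations}

A module is \emph{Gorenstein projective} if it is a cokernel in an acyclic complex of projectives which stays acyclic under $\Hom_{RG}(-,P)$ for every projective $P$. The least length of a resolution of $R$ by such modules is $\Gcd G$. We use three standard facts.
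\begin{enumerate}
\item[(G1)] $\Gcd G\le\Fincd G$. Indeed, $R[G/H]$ is Gorenstein projective for finite $H$, as one sees by inducing a complete resolution for $H$. Sums and summands of Gorenstein projectives are Gorenstein projective \cite[Theorem 2.5]{Ho}, so we may truncate $C_*$ using (R2).
\item[(G2)] If $\Gcd G$ is finite, it is the largest $n$ such that $H^n(G,F)\ne0$ for some free $RG$-module $F$ \cite[Theorem 2.20]{Ho}.
\item[(G3)] $\Fin H^*(G,F)\cong H^*(G,F)$ for free $F$. This holds because, for $i\ge0$ and $j>0$, $\Ext^j_{RG}(C_i,F)=\prod_\sigma H^j(G_\sigma,F)=0$.
\end{enumerate}
The cochain complex in the proof of Lemma \ref{lem:standard} also gives the known isomorphism $\Fin H^*(G,M)\cong H^*_{\OFin}(G,M^-)$ for every $RG$-module $M$.

We need the \emph{fixed quotient functor} $M_-:G/H\mapsto M_H$ as well \cite{TW}. It is a cohomological Mackey functor, whose restriction from $H$ to $J\le H$ is induced by $m\mapsto\sum_{h\in J\backslash H}hm$. The norms $m\mapsto\sum_{h\in H}hm$ form a morphism $M_-\to M^-$, which is an isomorphism when $M$ is free.

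\subsection{Groups with $p$-subgroups of bounded length}

The argument below is Smith theory in the language of Bredon coefficients, in the spirit of May \cite{May}. Right exactness in the top degree is used as in \cite{De}, and the reduction to Sylow subgroups as in \cite{LN}.

\begin{Theorem}\label{thm:bounded}
Suppose there is an integer $l$ such that, for each prime $p$ not invertible in $R$, the finite $p$-subgroups of $G$ have order at most $p^l$. If $\Fincd G<\infty$ then $\Fincd G=\Gcd G$.
\end{Theorem}

\begin{proof}
By (G1) we must rule out $\Gcd G<n=\Fincd G$. Assume this holds, and put $\Phi=H^n_{\OFin}(G,-)$. This functor is half exact on $\OFin$-modules, and right exact on cohomological Mackey functors by Theorem \ref{thm:main}. By (G2) and (G3) it vanishes on $F_-\cong F^-$ for free $F$. Therefore it vanishes on $M_-$, and on every Mackey functor quotient of $M_-$, for all $RG$-modules $M$.

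Let $V=\bigoplus_pR[Y_p]$, where for each prime $p$ the $G$-set $Y_p$ has stabilisers of order dividing $p^l$. We claim that $\Phi(V^-)=0$. Let $\pi:V\to V$ be multiplication by $p$ on $R[Y_p]$, and put $U=V/\pi V$. For finite $H$, both $U^H$ and $U_H$ are direct sums of copies of the rings $R/p$, one for each orbit $Hy\subseteq Y_p$. The generator $[Hy]$ is the orbit sum in $U^H$ and the class of $y$ in $U_H$. Conjugation acts in the same way on both. Restriction to $J\le H$ is
\[
[Hy]\mapsto\sum_{Jz\subseteq Hy}[Jz]\quad\text{in }U^-,
\qquad
[Hy]\mapsto\sum_{Jz\subseteq Hy}|H_z:J_z|\,[Jz]\quad\text{in }U_- .
\]
Let $A_i\subseteq U^-$ be the $\OFin$-submodule spanned by the $[Hy]$ with $y\in Y_p$ and $|H_y|\le p^i$, for all $p$. Then $A_{-1}=0$ and $A_l=U^-$. The index $|H_z:J_z|$ is zero in $R/p$ unless $J_z=H_z$, so the two formulas show that
\[
U_-\cong\bigoplus_{i=0}^lA_i/A_{i-1}
\]
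as $\OFin$-modules. Since $\Phi(U_-)=0$, every $\Phi(A_i/A_{i-1})$ vanishes, and so $\Phi(U^-)=0$.

The sequence $V^-\xrightarrow{\pi}V^-\to U^-\to0$ is exact, so $\pi$ acts surjectively on $\Phi(V^-)$. On the other hand, the norm of $y\in Y_p$ is $|H_y|$ times its orbit sum, and $|H_y|$ divides $p^l$. Thus $\pi^l:V^-\to V^-$ factors through the image of $V_-\to V^-$, on which $\Phi$ vanishes. This proves the claim.

For a finite subgroup $H$, let $H_p$ be a Sylow $p$-subgroup of $H$ if $p$ is not invertible in $R$, and the trivial subgroup otherwise. Transfer followed by projection, $R[G/H]\to R[G/H_p]\to R[G/H]$, is multiplication by $|H:H_p|$. These indices generate the unit ideal of $R$, so $R[G/H]$ is a summand of $\bigoplus_pR[G/H_p]$. Hence $C_n$ is a summand of a module $V$ as above, and by (R2) so is $Z_n$.

The claim now gives $\Fin H^n(G,Z_n)=0$. So the cocycle $C_n\to Z_n$ is a coboundary, which says that $Z_n$ is a retract of $C_{n-1}$. Then $C_{n-1}\to Z_{n-1}$ splits and $\Fincd G\le n-1$, a contradiction.
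\end{proof}

\subsection{A counterexample with unbounded torsion}

Fix a prime $p$ that is not invertible in $R$. Let $\Gamma=\bigcup_{m\ge0}\Gamma_m$ be the Pr\"ufer group, with $\Gamma_m$ cyclic of order $p^m$. Let $N_m\in\ZZ\Gamma$ be the sum of a transversal for $\Gamma_m$ in $\Gamma_{m+1}$. We first build a $2$-complex with an action of $\Gamma$.

Let $T$ be the tree with vertex set $\coprod_m\Gamma/\Gamma_m$ and an edge from each $\gamma\Gamma_m$ to $\gamma\Gamma_{m+1}$. Attach two loops $\gamma a_m$ and $\gamma b_m$ at each vertex $\gamma\Gamma_m$, both fixed pointwise by $\Gamma_m$. As $\Gamma$ is abelian, $\Gamma_m$ fixes the subtree spanned by $\coprod_{k\ge m}\Gamma/\Gamma_k$ and all loops attached to it. So the cycle
\[
a_m-a_{m+1}-N_mb_m
\]
is represented by a closed edge path fixed by $\Gamma_m$. For each $m$, attach an orbit $\Gamma/\Gamma_m\times D^2$ of $2$-cells along the translates of this path. The result is a countable $2$-dimensional $\Gamma$-CW-complex $L$ with finite stabilisers. All chain complexes below have coefficients in $R$.

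\begin{Lemma}\label{lem:L}
The group $H^2\Hom_{R\Gamma}(C_*(L),M)$ is zero if $M$ is a free $R\Gamma$-module, and non-zero if $M=\bigoplus_{j\ge0}R[\Gamma/\Gamma_j]$.
\end{Lemma}

\begin{proof}
A $2$-cochain is a sequence of elements $x_m\in M^{\Gamma_m}$. It is a coboundary exactly when there are $\alpha_m,\beta_m\in M^{\Gamma_m}$ with
\begin{equation}
x_m=\alpha_m-\alpha_{m+1}-N_m\beta_m\qquad\text{for all }m\ge0.\tag{$\star$}
\end{equation}
If $M$ is free then $M^{\Gamma_{m+1}}=N_mM^{\Gamma_m}$. So we may take $\alpha_m=x_m$ and choose $\beta_m$ with $N_m\beta_m=-x_{m+1}$.

Now let $M=\bigoplus_jR[\Gamma/\Gamma_j]$, let $x_m$ be the identity coset in the $m$th summand, and suppose $(\star)$ has a solution. Choose $j$ such that the $j$th component of $\alpha_0$ is zero. Add the equations for $0\le m\le j$ and project to $(R/p)[\Gamma/\Gamma_j]$. For $m<j$ the element $N_m$ acts there as $p=0$, so in this quotient
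\[
x_j=-\alpha_{j+1}-N_j\beta_j .
\]
The right-hand side is fixed by $\Gamma_{j+1}$. The left-hand side is not, as $R/p\ne0$.
\end{proof}

To turn $L$ into a group we use the equivariant form of Davis's reflection group trick \cite{Da,DL}. Coxeter groups were used to separate dimensions in a similar way by Bestvina \cite{Be} and by Leary and Petrosyan \cite{LP}.

After three barycentric subdivisions, $L$ is a flag simplicial complex. Subdivision does not affect Lemma \ref{lem:L}. Let $(W,S)$ be the right-angled Coxeter system of $L$, and put
\[
G=W\rtimes\Gamma .
\]
For a simplex $\sigma$ of $L$, possibly empty, let $W_\sigma$ be the finite subgroup generated by its vertices. The Davis complex $\Sigma$ is the realisation of the poset of cosets $wW_\sigma$. It has dimension $3$, and $G$ acts on it, with $\gamma\cdot wW_\sigma=\gamma(w)W_{\gamma\sigma}$ for $\gamma\in\Gamma$. The vertices $wW_\emptyset$ form one orbit $G/\Gamma$, and all other simplices have finite stabilisers.

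\begin{Lemma}\label{lem:Sigma}
We have $\Fincd G\le3$, and for every $RG$-module $M$,
\[
\Fin H^3(G,M)\cong\coker\big(\Hom_{RG}(C_2(\Sigma),M)\to\Hom_{RG}(C_3(\Sigma),M)\big).
\]
\end{Lemma}

\begin{proof}
A finite subgroup $H\le G$ lies in $\langle S'\rangle\rtimes\Gamma_m$ for some $m$ and all large enough finite $\Gamma_m$-invariant sets $S'\subseteq S$. The Davis complex of $\langle S'\rangle$ is a complete CAT(0) space \cite[Chapter 12]{Da} on which $H$ acts isometrically, so its $H$-fixed set is non-empty and convex. Taking the directed union over $S'$ shows that $\Sigma^H$ is contractible. By the equivariant Whitehead theorem, $\Sigma$ is $H$-equivariantly contractible for each finite $H$. So $C_*(\Sigma)\to R$ is $\Fin$-split.

The modules $C_i(\Sigma)$ are $\Fin$-projective, apart from the summand $R[G/\Gamma]$ of $C_0(\Sigma)$. That summand has the resolution $\Ind_\Gamma^GC_*(T)$ of length one, which is an $\Fin$-resolution. Indeed, every finite subgroup of $\Gamma$ lies in some $\Gamma_m$, so $\coprod_mG/\Gamma_m\to G/\Gamma$ has an $H$-equivariant section for each finite $H\le G$.

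Let $B=\ker(C_0(\Sigma)\to R)$. The long exact sequence of relative $\Ext$ groups gives $\Fin H^i(G,M)\cong\Fin\!\Ext^{i-1}_{RG}(B,M)$ for $i\ge3$. The lemma follows, since $C_3(\Sigma)\to C_2(\Sigma)\to C_1(\Sigma)$ is an $\Fin$-resolution of $B$.
\end{proof}

\begin{Theorem}\label{thm:example}
If some prime is not invertible in $R$, then there is a countable group $G$ with $\Gcd G\le2$ and $\Fincd G=3$.
\end{Theorem}

\begin{proof}
Take $G=W\rtimes\Gamma$ as above. The cosets $W_\sigma$ span a subcomplex $K\subseteq\Sigma$, which is the cone with apex $W_\emptyset$ on the barycentric subdivision $L'$ of $L$. The boundary map
\[
d:C_3(K)=C_3(K,L')\longrightarrow C_2(K,L')
\]
is, up to sign, the map $C_2(L')\to C_1(L')$. By Lemma \ref{lem:L}, every $R\Gamma$-map from $C_3(K)$ to a free module factors through $d$, but $d$ has no $R\Gamma$-linear left inverse.

Each simplex of $\Sigma$ outside the $2$-dimensional subcomplex $WL'$ is uniquely of the form $w\tau$, with $w\in W$ and $\tau$ a simplex of $K$ outside $L'$. So the composite
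\[
C_3(\Sigma)\xrightarrow{\ \partial\ }C_2(\Sigma)\longrightarrow C_2(\Sigma,WL')
\]
is $\Ind_\Gamma^Gd$. A free $RG$-module $F$ is free over $R\Gamma$, so by adjunction every $RG$-map $C_3(\Sigma)\to F$ factors through $\partial$. By Lemma \ref{lem:Sigma}, $\Fin H^i(G,F)=0$ for $i\ge3$. Now (G1)--(G3) give $\Gcd G\le2$.

Suppose that $\Fincd G\le2$. Lemma \ref{lem:Sigma}, with $M=C_3(\Sigma)$, gives an $RG$-map $r:C_2(\Sigma)\to C_3(\Sigma)$ with $r\partial=1$. Define
\[
\varepsilon:C_3(\Sigma)=\bigoplus_{w\in W}wC_3(K)\longrightarrow C_3(K),\qquad wx\longmapsto(-1)^{\ell(w)}x,
\]
where $\ell$ is word length. This map is $R\Gamma$-linear, and $\varepsilon(sy)=-\varepsilon(y)$ for $s\in S$. Each $2$-simplex $\tau$ of $L'$ is fixed by some $s\in S$. Since $s$ permutes the $3$-simplices freely, the $s$-fixed chain $r(\tau)$ has the form $(1+s)y$, and so $\varepsilon r(\tau)=0$. Thus $\varepsilon r$ induces an $R\Gamma$-map $C_2(K,L')\to C_3(K)$, and this is a left inverse of $d$. This contradiction shows that $\Fincd G=3$.
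\end{proof}

\begin{Remark}\label{rem:gap}
The argument of \cite{S,S2} depends on a commutative diagram \cite[Proposition 3.9]{S2}. It is built from a chain map out of a complete resolution and into an $\Fin$-complete resolution. The comparison theorem cited for this map requires the target to consist of projective modules, and does not apply to $\Fin$-projective ones.

The diagram already fails for $G=\ZZ\times\ZZ/2$ and $R=\ZZ$. Here $\Fincd G=1$, so complete $\Fin$-cohomology vanishes, and the diagram would force the composite
\[
\Fin H^1(G,\ZZ)\longrightarrow H^1(G,\ZZ)\longrightarrow\widehat H^1(G,\ZZ)\cong\ZZ/2
\]
to be zero. But the first map is inflation along $G\to\ZZ$, which is an isomorphism. The second is onto, because $G$ has virtual cohomological dimension one \cite[\S X.3]{Br}.
\end{Remark}

The unrestricted equality is used in \cite[\S 5.3]{S} to deduce that $\Fincd$, when finite, is subadditive under extensions. We have neither proved nor disproved that consequence in general. Degrijse's result \cite[Theorem B]{De}, which assumes a bound on lengths, does not depend on it.

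\begin{Question}
Let $\Fincd G<\infty$. Must $\Fincd G\le\Fincd N+\Fincd(G/N)$ for every normal subgroup $N$? Can $\Fincd G-\Gcd G$ exceed one?
\end{Question}

\end{document}
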